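\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\can}{\mathrm{can}}

\begin{document}
\title[Normal forms for Poisson maps via Hamiltonian flows]{Normal forms for Poisson maps\\via Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Frejlich and M\u{a}rcu\c{t} makes a Poisson map linear in the directions normal to a Poisson transversal, while putting both Poisson structures in normal form. We deduce it from two basic facts: Hamiltonian flows preserve the Poisson structure, and Poisson maps intertwine Hamiltonian flows. The normal form of a Poisson manifold $M$ is read off from Hamilton's equations for one function on $M\times\R^{2n}$, and the sprays required by the theorem are recovered afterwards.

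We also give short proofs of the companion theorems on symplectic groupoids, and we end with the example of the dual of a Lie algebra.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An embedded submanifold $X$ of a Poisson manifold $(M,\pi)$ is a Poisson transversal if $\pi$ is nondegenerate on the conormal bundle $p:N^*X\to X$. It then inherits a Poisson structure $\pi_X$. Frejlich and M\u{a}rcu\c{t} showed in \cite{PT1} that, near $X$, the structure $\pi$ is isomorphic to a model $\pi_X^{\sigma}$ on $N^*X$, built from $\pi_X$ and a closed two-form $\sigma$. Their isomorphism is the exponential map $\exp_{\V}$ of a Poisson spray $\V$, which also supplies the form $\sigma=\omega_{\V}$. In \cite{PT2} they extended this result to maps:

\begin{theorem1}[Normal form for Poisson maps]
Suppose that $X_1$ is a Poisson transversal in the target of a Poisson map $\varphi:(M_0,\pi_0)\to(M_1,\pi_1)$.
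\begin{enumerate}[a)]
\item The map $\varphi$ meets $X_1$ transversally, $X_0:=\varphi^{-1}(X_1)$ is a Poisson transversal, and $\varphi$ induces a Poisson map $(X_0,\pi_{X_0})\to(X_1,\pi_{X_1})$.
\item Write $F:N^*X_0\to N^*X_1$ for the fibrewise inverse of $\varphi^*$. For suitable sprays $\V_0$, $\V_1$ one has, near the zero sections, $F^*\omega_{\V_1}=\omega_{\V_0}$ and a commutative square of Poisson maps whose vertical arrows are open embeddings:
\[\xymatrix{
(M_0,\pi_0)\ar[r]^{\varphi} & (M_1,\pi_1)\\
(N^*X_0,\pi_{X_0}^{\omega_{\V_0}})\ar[u]^{\exp_{\V_0}}\ar[r]_{F} & (N^*X_1,\pi_{X_1}^{\omega_{\V_1}})\ar[u]_{\exp_{\V_1}}}\]
\end{enumerate}
\end{theorem1}

The proof in \cite{PT2} constructs two sprays related by a bundle map and then invokes \cite{PT1}, which rests in turn on the symplectic realization theorem of \cite{CM}. That input was later shortened in \cite{Dual} by means of Dirac structures and their automorphisms; see also \cite{Mein}. The simplest other approach we know is that of Bursztyn, Lima and Meinrenken \cite{BLM}, recast in terms of deformation spaces in \cite{BBLM}. Their normal form is determined by a one-form, and pulling this form back gives a version of Theorem 1 without sprays. It requires the linearization of Euler-like vector fields, the lift of their flows to automorphisms of a Dirac structure, and a limit at infinite time.

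The proof in this note needs none of these tools. For $\xi\in N_x^*X$, choose a function $h_{\xi}=\sum_kc_k(\xi)f_k$ with $d_xh_\xi=\xi$, where $f_1,\dots,f_n$ are fixed functions on $M$. Follow its Hamiltonian flow from $x$ for unit time. Let $\psi(\xi)$ be the endpoint, and let $B(\xi)$ be the average of $f=(f_1,\dots,f_n)$ along the way. On $M\times\R^{2n}$, the time-one flow of the Hamiltonian $(m,a,b)\mapsto\sum_k a_kf_k(m)$ sends
\[\big(p(\xi),\,c(\xi),\,B(\xi)\big)\longmapsto\big(\psi(\xi),\,c(\xi),\,0\big).\]
Because this flow is Poisson, $\psi$ is a normal form, with $\sigma=\sum_k dc_k\wedge dB_k$. To treat a Poisson map, one composes the $f_k$ with it. The sprays are found at the end, separately on each manifold, with no compatibility to arrange.

The formulas for $B$ and $\sigma$ are those of Weinstein's local symplectic realization \cite[\S 9]{Wein}, adapted to the conormal bundle. In a chart, their relation to sprays is observed in \cite{CM}. Adjoining conjugate variables is an old device of mechanics, and the idea of basing the normal form on data that pull back is in \cite{BLM}. What we have not seen elsewhere is the derivation of the normal form from the flow above.

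The paper \cite{PT2} contains two further theorems, which we also reprove.

\begin{theorem2}[Integrability]
For a Poisson transversal $X$ in $(M,\pi)$, integrability of $(X,\pi_X)$ is equivalent to integrability of some open neighborhood of $X$.
\end{theorem2}

\begin{theorem3}[Normal form for symplectic groupoids]
Suppose that $\pi|_E=\pi_X^{\sigma}$ on a tubular neighborhood $p:E\to X$ of a Poisson transversal, where $\sigma$ is closed and pulls back to zero on $X$.
\begin{enumerate}[a)]
\item If $(\G_X,\omega_X)$ integrates $\pi_X$, then $\pi|_E$ is integrated by
\[\G_X^E:=E\times_X\G_X\times_XE,\qquad \omega_E:=\bp^*\omega_X+\bs^*\sigma-\bt^*\sigma,\]
where $\bp$ is the projection to $\G_X$.
\item If $(\Sigma,\Omega)$ integrates $\pi$, then $(\Sigma,\Omega)|_E$ is isomorphic to the model in a) built from $(\G_X,\omega_X):=(\Sigma,\Omega)|_X$.
\end{enumerate}
\end{theorem3}

For these we keep the constructions of \cite{PT2} and shorten the verifications. In particular, Cartan's formula replaces the infinitesimal classification of multiplicative forms. The proof of Theorem 1 is contained in Sections \ref{sec:prelim} and \ref{sec:maps}.

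\section{Preliminaries on transversals and sprays}\label{sec:prelim}

We write $\pi^{\sharp}\alpha=\pi(\alpha,\cdot)$, so that the Hamiltonian vector field of $h$ is $\pi^{\sharp}dh$. A symplectic form $\omega$ is regarded as the Poisson structure with $\pi^{\sharp}(\iota_u\omega)=u$.

An embedded submanifold $X\subset(M,\pi)$ is a {\bf Poisson transversal} if $w_X:=\pi|_{N^*X}$ is nondegenerate, or equivalently, if $TM|_X=TX\oplus\pi^{\sharp}(N^*X)$. Each covector on $X$ then has exactly one extension $\alpha\in T^*M|_X$ with $\pi^{\sharp}\alpha\in TX$, and the induced bivector $\pi_X$ is defined by
\begin{equation}\label{eq:induced}
\pi_X^{\sharp}(\alpha|_{TX})=\pi^{\sharp}\alpha\qquad\text{whenever }\pi^{\sharp}\alpha\in TX.
\end{equation}
It is classical that $\pi_X$ is Poisson \cite{Wein}. Indeed, the functions whose Hamiltonian vector fields are tangent to $X$ form a Lie algebra, restriction to $X$ preserves their brackets by \eqref{eq:induced}, and locally every function on $X$ is such a restriction.

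For a smooth map $g:Y\to(M,\pi)$ and a two-form $\sigma$ on $Y$, put
\begin{align*}
L(g)&:=\{u+g^*\alpha\ :\ u\in T_yY,\ \alpha\in T^*_{g(y)}M,\ g_*u=\pi^{\sharp}\alpha\}\subset TY\oplus T^*Y,\\
L(g)^{\sigma}&:=\{u+\beta+\iota_u\sigma\ :\ u+\beta\in L(g)\}.
\end{align*}
These are the pullback and the gauge transformation of Dirac geometry, but we use them only as families of vector spaces. If $g$ is an open embedding, then $L(g)$ is the graph of the bivector $g^*\pi$. For a submersion $p:E\to(X,\pi_X)$ and a closed two-form $\sigma$ on $E$, the {\bf local model} $\pi_X^{\sigma}$ is the bivector with graph $L(p)^{\sigma}$, if there is one. Thus
\begin{equation}\label{eq:model}
u=(\pi_X^{\sigma})^{\sharp}\alpha\iff \alpha=p^*\beta+\iota_u\sigma\ \text{ for some $\beta$ with }\ p_*u=\pi_X^{\sharp}\beta.
\end{equation}

\begin{lemma}\label{lem:rules}
Let $g:Y\to(M,\pi)$ be a smooth map.
\begin{enumerate}[(a)]
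\item If $\Phi$ is a Poisson diffeomorphism between open subsets of $M$, defined on $g(Y)$, then $L(\Phi\circ g)=L(g)$.
\item If $\ell:Y\to(S,\omega)$ is a map to a symplectic manifold, then the map $(g,\ell)$ to the product $M\times S$ satisfies $L(g,\ell)=L(g)^{\ell^*\omega}$.
\item If $g(Y)$ lies in a Poisson transversal $X$, then $L(g)$ is the same whether computed in $(M,\pi)$ or in $(X,\pi_X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The conditions $\Phi_*g_*u=\pi^{\sharp}\alpha$ and $g_*u=\pi^{\sharp}\Phi^*\alpha$ are equivalent.

(b) For a covector $(\alpha,\beta)$ on $M\times S$, the defining condition reads $g_*u=\pi^{\sharp}\alpha$ and $\beta=\iota_{\ell_*u}\omega$. In that case $(g,\ell)^*(\alpha,\beta)=g^*\alpha+\iota_u\ell^*\omega$.

(c) If $g_*u=\pi^{\sharp}\alpha$, then $g_*u=\pi_X^{\sharp}(\alpha|_{TX})$ by \eqref{eq:induced}. Conversely, every covector on $X$ has an extension to which \eqref{eq:induced} applies.
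\end{proof}

Let $\pr:T^*M\to M$ be the projection, $m_t$ the multiplication by $t$, $\lambda_{\can}$ the tautological one-form, and $\omega_{\can}=-d\lambda_{\can}$.

\begin{definition}
A {\bf spray} is a vector field $\V$ on $T^*M$ with $\pr_*\V(\eta)=\pi^{\sharp}\eta$ and $m_t^*\V=t\V$ for $t>0$. Its flow $\phi_t$ defines, near the zero section of $N^*X$,
\[\exp_{\V}:=\pr\circ\phi_1|_{N^*X},\qquad \omega_{\V}:=-\int_0^1(\phi_t|_{N^*X})^*\omega_{\can}\,dt.\]
\end{definition}

A linear connection on $T^*M$ gives a spray, whose value at $\eta$ is the horizontal lift of $\pi^{\sharp}\eta$. Its integral curves are the parallel paths $\eta_t$ whose base path has velocity $\pi^{\sharp}\eta_t$.

\section{Normal form for Poisson maps}\label{sec:maps}

Fix a Poisson map $\varphi:(M_0,\pi_0)\to(M_1,\pi_1)$ and a Poisson transversal $X_1\subset M_1$. Part a) of Theorem 1 is the following lemma of linear algebra, due to \cite{PT1}.

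\begin{lemma}\label{lem:preimage}
The map $\varphi$ meets $X_1$ transversally, $X_0:=\varphi^{-1}(X_1)$ is a Poisson transversal, and $\varphi|_{X_0}:X_0\to X_1$ is Poisson.
\end{lemma}
\begin{proof}
Let $x\in X_0$ and $y=\varphi(x)$. We have $\pi_0(\varphi^*\eta,\varphi^*\eta')=\pi_1(\eta,\eta')$, and $\pi_1$ is nondegenerate on $N_y^*X_1$. So $\varphi^*$ is injective on this space, which is transversality, and $\pi_0$ is nondegenerate on its image, which is $N_x^*X_0$.

Extend $\beta\in T_y^*X_1$ to $\alpha$ with $\pi_1^{\sharp}\alpha\in T_yX_1$. Since $\varphi_*\pi_0^{\sharp}\varphi^*\alpha=\pi_1^{\sharp}\alpha$, the vector $\pi_0^{\sharp}\varphi^*\alpha$ is tangent to $X_0$. By \eqref{eq:induced}, the same equation reads $\varphi_*\pi_{X_0}^{\sharp}(\varphi|_{X_0})^*\beta=\pi_{X_1}^{\sharp}\beta$.
\end{proof}

The inverses of the maps $\varphi^*:N^*_{\varphi(x)}X_1\to N_x^*X_0$ form the bundle map $F$, and it remains to prove part b). As in \cite{PT2}, the spray $\V_i$ is defined over a neighborhood of $X_i$, and over all of $M_i$ if $X_i$ is closed.

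\begin{theorem}[Normal form for Poisson maps]\label{thm:maps}
One can choose sprays $\V_0$, $\V_1$ and open neighborhoods $E_i\subset N^*X_i$ of the zero sections, with $F(E_0)\subset E_1$, such that $\exp_{\V_i}:(E_i,\pi_{X_i}^{\omega_{\V_i}})\to(M_i,\pi_i)$ are open Poisson embeddings and, on $E_0$,
\[\varphi\circ\exp_{\V_0}=\exp_{\V_1}\circ F,\qquad F^*\omega_{\V_1}=\omega_{\V_0}.\]
In particular $F=\exp_{\V_1}^{-1}\circ\,\varphi\circ\exp_{\V_0}$ is a Poisson map between the local models.
\end{theorem}

\begin{proof}
Steps 1, 2 and 4 concern a single Poisson transversal $X\subset(M,\pi)$. Neighborhoods of the zero section of $p:N^*X\to X$ are always taken open and fibrewise star-shaped.

\medskip
\noindent\emph{Step 1: The embedding and the two-form.} Choose a smooth map $f:M\to\R^n$ and a smooth, fibrewise linear map $c:N^*X\to\R^n$ such that
\begin{equation}\label{eq:data}
h_{\xi}:=\sum_kc_k(\xi)f_k\in C^{\infty}(M)\qquad\text{satisfies}\qquad d_{p(\xi)}h_{\xi}=\xi.
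\end{equation}
For instance, let $f$ be an embedding, and obtain $c$ from a right inverse of the surjective bundle map $M\times\R^n\to T^*M$, $(m,a)\mapsto\sum_ka_k\,d_mf_k$.

Let $\gamma_t(\xi)$ be the integral curve of $\pi^{\sharp}dh_{\xi}$ starting at $p(\xi)$. Since $h_{\xi}=0$ for $\xi=0$, it is defined for $t\in[0,1]$ and all $\xi$ in a neighborhood $E$ of the zero section. On $E$, set
\[\psi:=\gamma_1,\qquad B:=\int_0^1f\circ\gamma_t\,dt,\qquad\sigma:=\sum_kdc_k\wedge dB_k.\]
Linearity of $c$ gives $\gamma_t(\xi)=\psi(t\xi)$. Hence $\psi$ is the identity on $X$, and by \eqref{eq:data} its differential along $X$ is the isomorphism
\[TX\oplus N^*X\to TM|_X,\qquad (v,\xi)\mapsto v+\pi^{\sharp}\xi.\]
By the inverse function theorem along a submanifold, $\psi$ is an open embedding after shrinking $E$.

\medskip
\noindent\emph{Step 2: The embedding is Poisson.} Give $\R^{2n}$ the symplectic form $\sum_kda_k\wedge db_k$. On $M\times\R^{2n}$, Hamilton's equations for $H(m,a,b):=\sum_ka_kf_k(m)$ are
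\[\dot m=\sum_ka_k\,\pi^{\sharp}d_mf_k,\qquad\dot a=0,\qquad\dot b=-f(m).\]
So the time-one flow $\Phi$ of $H$, which is a Poisson diffeomorphism between open sets, satisfies
\[\Phi\circ(p,c,B)=(\psi,c,0)\qquad\text{on }E.\]
The map $(c,B)$ pulls the symplectic form back to $\sigma$, and $(c,0)$ pulls it back to zero. Lemma \ref{lem:rules} (a) and (b) therefore give
\begin{equation}\label{eq:key}
L(p)^{\sigma}=L(p,c,B)=L(\psi,c,0)=L(\psi).
\end{equation}
By Lemma \ref{lem:rules} (c), we may compute $L(p)$ in $(X,\pi_X)$. As $L(\psi)$ is the graph of $\psi^*\pi$, the local model exists on $E$ and $\pi_X^{\sigma}=\psi^*\pi$.

\medskip
\noindent\emph{Step 3: Pulling back along $\varphi$.} Choose $(f^1,c^1)$ for $X_1$, and for $X_0$ take
\[f^0:=f^1\circ\varphi,\qquad c^0:=c^1\circ F.\]
Then $h^0_{\xi}=h^1_{F(\xi)}\circ\varphi$, and \eqref{eq:data} holds because $\varphi^*F(\xi)=\xi$. Replace $E_0$ by $E_0\cap F^{-1}(E_1)$, now and whenever $E_1$ is shrunk. Since $\varphi$ is Poisson, the Hamiltonian vector fields of $h^0_{\xi}$ and $h^1_{F(\xi)}$ are $\varphi$-related, so $\varphi\circ\gamma_t^0=\gamma_t^1\circ F$. It follows that $B^0=B^1\circ F$, and that
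\[\varphi\circ\psi_0=\psi_1\circ F,\qquad\sigma_0=F^*\sigma_1.\]

\medskip
\noindent\emph{Step 4: Recovering the sprays.} It remains to show that every pair $(\psi,\sigma)$ from Step 1 equals $(\exp_{\V},\omega_{\V})$ near $X$, for some spray $\V$. Let $U:=\psi(E)$ and $q:=p\circ\psi^{-1}:U\to X$. The bundle map
\[q^*(N^*X)\to T^*U,\qquad(m,\xi)\mapsto d_mh_{\xi},\]
is injective along $X$ by \eqref{eq:data}, hence everywhere after shrinking $E$. Give its image a connection pulled back from $N^*X$, extend this to $T^*U$ using any connection on a complement, and let $\V$ be the resulting spray. If $X$ is closed, use instead a connection on $T^*M$ that agrees with this one near $X$, and shrink $E$ again.

The curve $\gamma_t(\xi)=\psi(t\xi)$ stays in one fibre of $q$, so the path $\eta_t:=d_{\gamma_t(\xi)}h_{\xi}$ is parallel. It starts at $\xi$, and its base path has velocity $\pi^{\sharp}\eta_t$. Thus $\phi_t(\xi)=\eta_t$. This gives $\exp_{\V}=\psi$ and $(\phi_t|_E)^*\lambda_{\can}=\sum_kc_k\,d(f_k\circ\gamma_t)$, whence
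\[\omega_{\V}=\int_0^1\sum_kdc_k\wedge d(f_k\circ\gamma_t)\,dt=\sigma.\qedhere\]
\end{proof}

\begin{remark}
The form $\sigma$ is normalized as in \cite{PT1,PT2}: along $X$ it equals $-w_X$. Indeed, along $X$ we have $dc(v,\xi)=c(\xi)$ and $dB(v,\xi)=df(v+\frac12\pi^{\sharp}\xi)$, so
\[\sigma\big((v,\xi),(v',\xi')\big)=\xi(v'+\tfrac12\pi^{\sharp}\xi')-\xi'(v+\tfrac12\pi^{\sharp}\xi)=-w_X(\xi,\xi').\]
\end{remark}

\begin{remark}
Although Theorem \ref{thm:maps} does not need it, the argument of Step 2 also gives the identity $\exp_{\V}^*\pi=\pi_X^{\omega_{\V}}$ of \cite{PT1} for an \emph{arbitrary} spray. With $f$ an embedding, write $\phi_t(\xi)=\sum_kc_{k,t}(\xi)\,d_{\gamma_t(\xi)}f_k$ with smooth coefficients, where now $\gamma_t:=\pr\circ\phi_t|_E$. Replace $\R^{2n}$ by $(T^*E,\omega_{\can})$ and $H$ by the time-dependent function $\sum_kc_{k,t}f_k$. The time-one flow takes $(p,\theta)$ to $(\exp_{\V},0)$, where $\theta$ is the one-form $\int_0^1\sum_k(f_k\circ\gamma_t)\,dc_{k,t}\,dt$ on $E$. Since $\theta^*\omega_{\can}=-d\theta=\omega_{\V}$, we conclude as in \eqref{eq:key}.
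\end{remark}

\section{Integrability}

\subsection*{Symplectic groupoids}

A {\bf symplectic groupoid} is a Lie groupoid $\Sigma\rr M$ with a multiplicative symplectic form $\Omega$. It {\bf integrates} $\pi$ if the target and source define a Poisson map $(\bt,\bs):\Sigma\to(M,-\pi)\times(M,\pi)$. We use three standard facts, the first two from \cite{CDW} and the third from \cite[Proposition 1.1]{CF}.
\begin{enumerate}[(G1)]
\item The form $\Omega$ pulls back to zero on the units, and inversion reverses its sign.
\item For $\alpha\in T_m^*M$, define $\alpha^R$ along $\bt^{-1}(m)$ by $\iota_{\alpha^R}\Omega=-\bt^*\alpha$. Then $\bs_*\alpha^R=0$, $\bt_*\alpha^R=\pi^{\sharp}\alpha$, and $\alpha^R$ is right-invariant. This identifies $T^*M$ with the Lie algebroid of $\Sigma$.
\item Let $\alpha_t$, $t\in[0,1]$, be a path in $T^*M$ whose base path $x_t$ has velocity $\pi^{\sharp}\alpha_t$. There is a unique path $g_t$, $t\in[0,1]$, in $\bs^{-1}(x_0)$ with $g_0=1_{x_0}$, $\bt(g_t)=x_t$ and $\dot g_t=\alpha_t^R$. As the solution of an ODE, it depends smoothly on parameters.
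\end{enumerate}

\begin{theorem}\label{thm:int}
For a Poisson transversal $X$ in $(M,\pi)$, integrability of $(X,\pi_X)$ is equivalent to integrability of some open neighborhood of $X$.
\end{theorem}
\begin{proof}
\emph{Step 1: Restriction.} We argue as in \cite{PT2}. Let $(\Sigma,\Omega)$ integrate a neighborhood of $X$, and apply Lemma \ref{lem:preimage} to $(\bt,\bs)$ and $X\times X$. Then $\G_X:=\Sigma|_X$ is a Poisson transversal in $\Sigma$, and $(\bt,\bs):\G_X\to(X,-\pi_X)\times(X,\pi_X)$ is Poisson. By Lemma \ref{lem:rules} (b) and (c), the Poisson structure of $\G_X$ has the same graph as $\omega_X:=\Omega|_{\G_X}$, so this form is symplectic. The source of $\G_X$ is a submersion: lift a vector of $TX$ through $\bs$ to $T\Sigma$, and add some $\alpha^R$, $\alpha\in N^*X$, to make its image under $\bt_*$ tangent to $X$. Hence $(\G_X,\omega_X)$ is a symplectic groupoid integrating $\pi_X$.

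\medskip
\noindent\emph{Step 2: Extension.} Let $(\G_X,\omega_X)$ integrate $\pi_X$. Take any tubular neighborhood $p:E\to X$ with $\pi|_E=\pi_X^{\sigma}$; one exists by Section \ref{sec:maps}. The manifold
\[\G_X^E=\{(e',g,e)\ :\ p(e')=\bt(g),\ p(e)=\bs(g)\}\]
is a Lie groupoid over $E$, with target $e'$, source $e$, and product $(e'',g',e')(e',g,e)=(e'',g'g,e)$. The form $\omega_E=\bp^*\omega_X+\bs^*\sigma-\bt^*\sigma$ is closed and multiplicative.

Fix $(e',g,e)$ and $\alpha\in T^*_{e'}E$. Put $u=\pi^{\sharp}\alpha$ and write $\alpha=p^*\beta+\iota_u\sigma$ as in \eqref{eq:model}. Then $(u,\beta^R,0)$ is tangent to $\G_X^E$, and
\begin{equation}\label{eq:right}
\iota_{(u,\beta^R,0)}\omega_E=-\bt^*(p^*\beta+\iota_u\sigma)=-\bt^*\alpha.
\end{equation}
Likewise, for $\alpha\in T_e^*E$ we get $\iota_{(0,v,\pi^{\sharp}\alpha)}\omega_E=\bs^*\alpha$, where $\iota_v\omega_X=\bs^*\beta$. A vector in $\ker\omega_E$ is therefore killed by $\bt_*$ and $\bs_*$, so it has the form $(0,z,0)$ with $\bp^*\iota_z\omega_X=0$. As $\bp$ is a submersion, $z=0$. Thus $\omega_E$ is symplectic, and the two formulas say that $(\bt,\bs)$ is a Poisson map to $(E,-\pi)\times(E,\pi)$.
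\end{proof}

\section{Normal form for symplectic groupoids}

Step 2 above proves part a) of Theorem 3. Here is part b), in the more precise form given in \cite{PT2}.

\begin{theorem}[Normal form for symplectic groupoids]
Suppose that $(\Sigma,\Omega)$ integrates $(M,\pi)$, and that $\pi|_E=\pi_X^{\sigma}$ on a tubular neighborhood $p:E\to X$ of a Poisson transversal, where $\sigma$ is closed and pulls back to zero on $X$. Put $(\G_X,\omega_X):=(\Sigma,\Omega)|_X$. There is an isomorphism of symplectic groupoids $\Psi:(\G_X^E,\omega_E)\to(\Sigma,\Omega)|_E$ whose Lie algebroid map is
\[TE\times_{TX}T^*X\to T^*E,\qquad(u,\beta)\mapsto p^*\beta+\iota_u\sigma.\]
\end{theorem}
\begin{proof}
\emph{Step 1: Lifting the rays.} For $e\in E$, let $u_t$ be the velocity of the ray $t\mapsto te$, and let $\alpha_t:=\iota_{u_t}\sigma$. Since $p_*u_t=0$, \eqref{eq:model} gives $\pi^{\sharp}\alpha_t=u_t$. By (G3) there are smooth maps $\tau_t:E\to\Sigma|_E$ with
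\[\tau_0(e)=1_{p(e)},\qquad\bs(\tau_t(e))=p(e),\qquad\bt(\tau_t(e))=te,\qquad\dot\tau_t(e)=\alpha_t^R.\]
The closed form $\kappa:=\Omega+\bt^*\sigma$ satisfies $\iota_{\dot\tau_t}\kappa=-\bt^*\alpha_t+\bt^*\iota_{u_t}\sigma=0$. By Cartan's formula, $\tau_t^*\kappa$ does not depend on $t$. It vanishes at $t=0$, by (G1) and the hypothesis on $\sigma$. So $\tau:=\tau_1$ satisfies $\tau^*\Omega=-\sigma$.

\medskip
\noindent\emph{Step 2: The isomorphism.} Since $\tau(e)$ is an arrow from $p(e)$ to $e$, the formula
\[\Psi(e',g,e):=\tau(e')\,g\,\tau(e)^{-1}\]
defines an isomorphism of Lie groupoids. Its inverse sends an arrow $k$ from $e$ to $e'$ to $(e',\tau(e')^{-1}k\,\tau(e),e)$. Multiplicativity and (G1) give
\[\Psi^*\Omega=\bt^*\tau^*\Omega+\bp^*\omega_X-\bs^*\tau^*\Omega=\omega_E.\]
Finally, $\Psi$ preserves the target maps as well as the symplectic forms. By \eqref{eq:right}, it therefore sends $(u,\beta^R,0)$ to $(p^*\beta+\iota_u\sigma)^R$.
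\end{proof}

\section{Linear Poisson structures}

On the dual of a Lie algebra $\mathfrak g$, with $\pi_{\lambda}(x,y)=\lambda([x,y])$, the construction of Section \ref{sec:maps} involves no choices. The conormal bundle of a Poisson transversal $X$ lies in $\mathfrak g\times X$, and we may take $f=\mathrm{id}_{\mathfrak g^*}$ and $c(x,\lambda)=x$. Then $h_{(x,\lambda)}$ is the linear function $x$. Writing $\mathrm{ad}_x=[x,\cdot]$ and using dual bases, we find
\[\psi(x,\lambda)=\lambda\circ e^{\mathrm{ad}_x},\qquad B(x,\lambda)=\lambda\circ\frac{e^{\mathrm{ad}_x}-1}{\mathrm{ad}_x},\qquad\sigma=\sum_kdx_k\wedge dB_k.\]
The dual of a Lie algebra homomorphism pulls linear functions back to linear functions, so it intertwines these embeddings. This recovers the commutative square of \cite[Illustration 1]{PT2}, where $\mathrm{ad}$ carries the opposite sign.

\end{document}
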